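# Inflection point inflation from a discrete R symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the flat inflection point needed for low scale inflation can follow from a symmetry rather than from a relation between soft parameters. When three phases along a supersymmetric flat direction are permuted by a discrete R symmetry, the gradient and the Hessian of their potential vanish together, whatever the ratio $A/m$. We realize this in $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_{B-L}$, with the inflaton in the $B-L$ Higgs sector. No additional vacuum energy or waterfall field is needed, and supergravity corrections may have generic size. The $B-L$ gauge coupling may be of order one, in place of the earlier bound $g_{B-L}\le10^{-4}$. The residual slope is generated radiatively by the Majorana coupling $y$ of a right-handed neutrino. The observed amplitude and tilt are reproduced with soft terms near 100 TeV and $y\simeq3.5\times10^{-5}$, the tilt fixing $y^2$ to about ten per cent.

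## I. Introduction

Near a flat point of inflection, a scalar field can produce the observed density perturbation with a Hubble rate below the electroweak scale. This allows inflation to be built from the ingredients of low energy supersymmetry.

The best studied example is a flat direction of the minimal supersymmetric Standard Model (MSSM), lifted by a superpotential term of order $n$ [2, 3]. Its soft mass and $A$-term must satisfy

$$A^2=8(n-1)m^2\left[1-\tfrac14(n-2)^2\beta^2\right] \tag{1}$$

with $\beta\sim10^{-10}$. The ratio $A/m$ is thus fixed to about one part in $10^{20}$. Special Kähler potentials can supply this relation, but only if their higher order terms are also adjusted [4].

Enqvist, Mazumdar and Stephens [1] proposed to enlarge $\beta$ with a temporary vacuum energy (see also [5]). They suggested a $U(1)_{B-L}$ model, in which radiative corrections required $g_{B-L}\le10^{-4}$. Hotchkiss, Mazumdar and Nadathur [6] showed that the vacuum energy alone gives too many e-foldings. By adding a waterfall they reached $\beta\sim10^{-1}$ or more, with Hubble-induced masses neglected. When those masses are included, $\beta$ falls to about $10^{-2}$ [7]. Other approaches scan the critical parameter by tunnelling [8], or select it in a multi-axion potential by tuning a modulus [9].

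Here we remove the need for a relation such as Eq. (1). The inflaton is a relative phase along a flat direction, and its potential comes from an $A$-term. Because the superpotential is holomorphic, a permutation symmetry can force it to have a triple zero. The potential inherits this zero.

Two earlier ideas enter. Discrete symmetries can produce accidental Goldstone bosons that escape the supergravity $\eta$ problem [10, 11]. Those models flatten the whole potential and rely on a separate vacuum energy with a hybrid exit. Adams, Ross and Sarkar [12] obtained a cubic potential by letting a pseudo-Goldstone modulus cancel the inflaton mass dynamically. To our knowledge, the enforcement of both inflection conditions by a discrete R symmetry is new, as is the origin of the slope found below.

Section II gives the general argument and the spectrum. Section III constructs the model and estimates the corrections to its flatness. Section IV computes the slope and compares with observations. Throughout, $M=2.4\times10^{18}$ GeV is the reduced Planck mass.

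## II. A general analysis of inflection points enforced by symmetry

Consider three chiral superfields $\tau_i=\theta_i+i\sigma_i$, defined up to a common shift. The physical combinations are

$$\tau_\parallel=\frac{\tau_1-\tau_2}{\sqrt2},\qquad \tau_\perp=\frac{2\tau_3-\tau_1-\tau_2}{\sqrt6}. \tag{2}$$

We make three assumptions, which the model of Sec. III will justify.

1. The Kähler potential is independent of the $\theta_i$ and invariant under permutations. It is otherwise arbitrary, including its couplings to the supersymmetry breaking sector.
2. The $\tau$-dependent part $W$ of the superpotential is odd under every transposition. This is so if the transpositions are R symmetries.
3. Supersymmetry breaking stabilizes the $\sigma$ fields at $\sigma=0$, with masses well above the Hubble rate $H$.

By the second assumption, $W$ vanishes whenever two of the $\tau_i$ coincide. Being holomorphic, it is divisible by

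$$\Pi\equiv\sqrt2\,(\tau_1-\tau_2)(\tau_2-\tau_3)(\tau_3-\tau_1)=\tau_\parallel^3-3\tau_\parallel\tau_\perp^2 . \tag{3}$$

The supergravity potential is quadratic in the superpotential and its first derivatives. By the first assumption it can depend on $\theta$ only through $W$, so

$$V=U(\sigma)+2\,{\rm Re}\left[{\cal A}(\sigma)W+j_a(\sigma)\,\partial_aW\right]+V_2 . \tag{4}$$

Here $a=\parallel,\perp$, and $V_2$ is quadratic in $W$ and $\partial W$. Derivatives of $W$ with respect to hidden sector fields are also divisible by $\Pi$, and we count them with ${\cal A}W$.

The plane (2) contains no nonzero permutation invariant vector. Hence $\partial_aU$ and $j_a$ vanish at $\sigma=0$. The bracket in Eq. (4) is therefore at least cubic in $(\theta,\sigma)$, and $V_2$ is at least quartic. Minimizing over $\sigma$ gives $\sigma=O(\theta^2)$. In terms of the canonical fields $\phi=f\theta_\parallel$ and $\chi=f\theta_\perp$,

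$$V=V_0+\frac c6\left(\phi^3-3\phi\chi^2\right)+O(\theta^4). \tag{5}$$

**The gradient and the entire Hessian vanish at the origin, for all values of the soft parameters and of $V_0$.** Since the Kähler potential was arbitrary, this includes Hubble-induced terms and all loop corrections that it absorbs. Generically $c\ne0$, and we take $c>0$.

A purely cubic potential gives too red a spectrum, so a small slope is needed. Suppose that the Kähler potential breaks the permutations by a small amount $\delta$, while preserving the shifts of $\theta_i$ and the transposition $(12)$. The superpotential is not renormalized and keeps its triple zero.

The minimum of $U$ now moves to $\sigma_\perp=\sigma_0$, where $j_\perp$ takes a value $i\ell{\cal A}$. Both $\sigma_0$ and $\ell$ are $O(\delta)$, while $\sigma_\parallel=j_\parallel=0$ by the unbroken transposition. Through third order in $(\theta,\delta)$, the $\theta$-dependent potential is

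$${\rm Re}\,\Big\{C\,\theta_\parallel\big[\theta_\parallel^2-3(\theta_\perp+i\sigma_0)^2-6i\ell(\theta_\perp+i\sigma_0)\big]\Big\}, \tag{6}$$

with $C$ a constant. A shift of $\theta_\perp$ by $O(\delta)$ removes the term in $\theta_\parallel\theta_\perp$ and leaves

$$V=V_0+a\phi+\frac c6\left(\phi^3-3\phi\chi^2\right),\qquad a=\tfrac12cf^2b . \tag{7}$$

Here $b=O(\delta^2)$. For real $C$ and $\ell$,

$$b=\sigma_0(\sigma_0+2\ell). \tag{8}$$

Holomorphy has thus forbidden a slope at first order in the breaking.

Let us take $b>0$ and define

$$z=p+iq=\frac{\phi+i\chi}{\sqrt{2a/c}},\qquad \omega=\frac{\sqrt{ac/2}}{3H^2},\qquad Y=\omega{\cal N}, \tag{9}$$

where ${\cal N}$ is the number of e-foldings remaining. The slow-roll equations become $dz/dY=1+\bar z^2$. They conserve

$$I={\rm Im}\,(z+z^3/3)=q\,(1+p^2-q^2/3).$$

Trajectories near the axis therefore obey $q\simeq I/(1+p^2)$, and converge to it as $p\to-\infty$.

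Writing $p=-\cot u$ and expanding in $I$,

$$Y=\int_{-\infty}^p\frac{dp'}{1+p'^2-q'^2}=u+I^2J(u)+O(I^4),\qquad J(u)=\int_0^u\sin^6t\,dt . \tag{10}$$

The $\delta N$ formula [13] reads ${\cal P}_R=(H/2\pi)^2|\nabla{\cal N}|^2$. With $I\simeq q/\sin^2u$, Eq. (10) gives

$$\partial_pY=\sin^2u\left[1+I^2(\sin^6u-4J\cot u)\right],\qquad \partial_qY=\frac{2IJ}{\sin^2u}.$$

Eliminating $u$ in favour of $Y$, we find

$${\cal P}_R=\left(\frac{c\sin^2Y}{12\pi H\omega^2}\right)^2\left[1+I^2\left(2\sin^6Y-12J\cot Y+\frac{4J^2}{\sin^8Y}\right)+O(I^4)\right]. \tag{11}$$

On the axis, $I=0$, this reproduces the single field results [1, 3]

$$n_s=1-\frac4{\cal N}\,Y\cot Y,\qquad \alpha_s=-\frac4{{\cal N}^2}\left(\frac{Y}{\sin Y}\right)^2 . \tag{12}$$

Off the axis the tilt changes by

$$\Delta n_s=-\omega I^2\left(\frac{20J}{\sin^2Y}-\frac{32J^2\cot Y}{\sin^8Y}\right). \tag{13}$$

For the values needed below, $Y\simeq1.4$ and $\omega\simeq0.04$, this is about $-0.25\,I^2$. Equation (12) thus holds to $0.006$ over the range $|I|\lesssim0.15$.

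The same formulas show why vacuum energy cannot by itself remove the tuning (1) in supergravity. For that inflection point, located at $\phi_0$, one has $a=(n-2)^2\beta^2m^2\phi_0/4$ and $c=2(n-2)^2m^2/\phi_0$ [1]. Hence $\omega=(n-2)^2\beta m^2/6H^2$. For real $\beta$ a red tilt needs $\omega{\cal N}<\pi/2$, even if a waterfall ends inflation early. This gives

$$1-\frac{A}{\sqrt{8(n-1)}\,m}\lesssim\frac{9\pi^2}{8(n-2)^2{\cal N}^2}\,\frac{H^4}{m^4}. \tag{14}$$

For $n=6$, ${\cal N}=40$ and a Hubble-induced mass $m^2=3H^2$, the right-hand side is $5\times10^{-5}$. No such condition arises in Eq. (5).

## III. Flatness of the potential in a $B-L$ model

We extend the MSSM by $U(1)_{B-L}$ and three right-handed neutrinos. The Higgs sector consists of three pairs $\Phi_i,\bar\Phi_i$ with $B-L=\mp2$, and three singlets $X_i$. We impose two kinds of discrete symmetry.

- Each pair has a $Z_3$, under which $\Phi_i\to e^{2\pi i/3}\Phi_i$ and $\bar\Phi_i\to e^{-2\pi i/3}\bar\Phi_i$.
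- The index $i$ is permuted. Each transposition is an R transformation that also reverses the signs of the superpotential and of the $X_i$. On the MSSM fields it acts as the $Z_4^R$ of Ref. [14].

We assume that the hidden sector breaks the R symmetry only through its superpotential and $F$-terms, and not through a Planckian scalar expectation value.

An operator that depends on the relative phases of the $\Phi_i$ must carry charges under the three phase rotations that are multiples of three and add up to zero. It therefore contains at least six fields. At this order the R symmetry allows exactly one such term in the superpotential:

$$W=\kappa\sum_iX_i(\Phi_i\bar\Phi_i-v^2)-\frac{i\lambda}{M^3}\sum_i\left[(\Phi_i\bar\Phi_{i+1})^3-(\Phi_{i+1}\bar\Phi_i)^3\right], \tag{15}$$

with indices taken modulo three. We take $\kappa\sim1$. The other allowed renormalizable terms, such as $X^3$, respect the phase rotations and the permutations. They do not affect the argument of Sec. II, and we omit them.

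The $X_i$ impose $\Phi_i=ve^{i\tau_i}$ and $\bar\Phi_i=ve^{-i\tau_i}$. The common shift of the $\tau_i$ is eaten by the gauge multiplet. What remains is a $D$-flat direction, lifted like $udd$ by an operator with $n=6$.

We include soft terms as spurions, with $\vartheta$ the Grassmann coordinate and $\vartheta^4\equiv\vartheta^2\bar\vartheta^2$. The kinetic terms are multiplied by $1-m^2\vartheta^4$, and the constraint becomes $\Phi_i\bar\Phi_i=v^2(1+B\vartheta^2)$. Up to these spurion factors, the Kähler potential is $2v^2\sum_i\cosh(2\sigma_i+{\cal V})$, where ${\cal V}$ is the rescaled vector superfield. Expanding and eliminating ${\cal V}$ gives

$$K=4v^2\left|1+\tfrac12B\vartheta^2\right|^2(1-m^2\vartheta^4)\,(\sigma_\parallel^2+\sigma_\perp^2)+\dots,\qquad W=w\,(1+A\vartheta^2)\,{\cal F}, \tag{16}$$

where

$$w=\frac{2\lambda v^6}{M^3},\qquad {\cal F}=\sum_i\sin3(\tau_i-\tau_{i+1})=-\frac{27}{2\sqrt2}\,\Pi+\dots$$

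The parameter $A$ includes a contribution $3B$ from the factor $v^6$. The kinetic term gives $f=2v$. Eliminating the auxiliary fields,

$$V=V_0+4v^2\left(m^2+\tfrac14|B|^2\right)\sigma^2-2\,{\rm Re}\left[w\left(A{\cal F}-iB\sigma_a\partial_a{\cal F}\right)\right]+\frac{|w\,\partial{\cal F}|^2}{2v^2}. \tag{17}$$

This has the form (4), and the $\sigma$ fields are stable for any $m^2>0$.

Let $m_\phi$ be the inflaton mass in the vacuum. We require $m_\phi\ll m$ and $m_\phi\ll|{\rm Re}(A\lambda)/\lambda|$, which places no condition on $A/m$. The $\sigma$ fields then stay near zero and the last term of Eq. (17) is small. Over the whole range of the phases,

$$V=V_0-\Lambda^4\sum_i\sin\xi_i,\qquad \xi_i=3(\theta_i-\theta_{i+1}),\qquad \Lambda^4=\frac{4\,{\rm Re}(A\lambda)\,v^6}{M^3}. \tag{18}$$

We may take $\Lambda^4>0$, since a transposition reverses its sign.

This potential has no false vacuum. Because $\sum_i\xi_i=0$, a stationary point requires the three $\cos\xi_i$ to be equal. If $\xi_i=-\xi_j$ for some pair, the third angle vanishes, and then all three do. Otherwise the angles are equal, and $\xi_i=\pm2\pi/3$. Up to symmetry there is thus one inflection point, one maximum and one minimum.

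Along the axis $\chi=0$, with $s=3\phi/(2\sqrt2v)$,

$$V=V_0+2\Lambda^4\sin s\,(1-\cos s). \tag{19}$$

This decreases monotonically from $s=0$ to the minimum at $s=-2\pi/3$, so inflation ends without a waterfall. The usual cancellation of the present cosmological constant sets $V_0=\frac{3\sqrt3}2\Lambda^4$. Differentiating Eq. (19),

$$m_\phi^2=\frac{27\sqrt3}{8}\frac{\Lambda^4}{v^2},\qquad V_0=\frac49m_\phi^2v^2,\qquad c=\sqrt{\frac32}\,\frac{m_\phi^2}{v}. \tag{20}$$

We now turn to corrections. Gauge interactions preserve the phase rotations and the permutations, and the gauge boson mass does not depend on $\theta$. Gauge loops therefore only renormalize $K$ and the soft terms, and Eq. (5) continues to hold. The logarithm that bounded $g_{B-L}$ in Ref. [1] is absent.

Two kinds of effect lie outside the assumptions of Sec. II. By symmetry, the leading consequence of each is a mass term. It is harmless if its contribution to $\eta=M^2V''/V$ is small compared with $\omega\simeq0.04$.

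The first kind violates the phase rotations. The lowest operators are sextic terms in $K$, and R-even sextic terms in $W$ multiplied by $m_{3/2}/M$. Together with terms such as $X(\Phi_i\bar\Phi_j)^3/M^4$, they give

$$\Delta V=2c_K\,\frac{m^2v^6}{M^4}\sum_i\cos\xi_i,\qquad |\Delta\eta|\simeq30\,|c_K|\,\frac{m^2}{m_\phi^2}\,\frac{v^2}{M^2}, \tag{21}$$

where $c_K$ is generically of order one. This is the reason for choosing $Z_3$. A $Z_2$ would allow quartic operators and restore the $\eta$ problem.

The second kind involves higher derivatives of the superpotential. It arises from the finite mass $M_h\sim\min(\kappa,g_{B-L})\,v$ of the heavy multiplets, and from loops of the light fields. For example, the $\lambda$ term displaces $X$ by $\sim w\theta/\kappa v^2$, which costs an energy $m^2|X|^2$. By dimensional analysis, all these effects give a mass squared of order $m^2|w|^2/(v^4M_h^2)$ or less, so that

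$$|\Delta\eta|\lesssim\frac{m^2}{|A|^2}\left(\frac{m_\phi^2}{HM_h}\right)^2 . \tag{22}$$

We evaluate both estimates in the next section.

## IV. Generating the slope

The right-handed neutrinos need Majorana masses. Let the heaviest of them, $N$, couple to one of the three pairs:

$$\Delta W=\tfrac12\,y\,(1+A_y\vartheta^2)\,\Phi_3NN,\qquad M_N=yv . \tag{23}$$

This preserves the shifts of the physical phases and the transposition $(12)$. It is therefore a breaking of the type studied in Sec. II. We take it to be the leading violation of the permutations, which is technically natural.

The coupling multiplies the kinetic term of $\Phi_3$ by a wave function factor $e^\Delta$. The soft terms in $\Delta$ follow by promoting the physical coupling to a superfield [15]. At leading logarithmic order, with a common scalar mass $m$,

$$\Delta=\delta\left[1+A_y\vartheta^2+\bar A_y\bar\vartheta^2+(|A_y|^2+3m^2)\vartheta^4\right],\qquad \delta=\frac{y^2}{16\pi^2}\ln\frac M{M_N}. \tag{24}$$

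The third term of the Kähler potential becomes $e^{\Delta/2}\cosh(2\sigma_3+{\cal V}-\Delta/2)$. To the order needed, this replaces $\sigma_\perp$ by $\sigma_\perp-\Delta/(2\sqrt6)$ in Eq. (16).

Let $\delta'=\delta/(2\sqrt6)$, and absorb the chiral part of $\Delta$ by writing $\tau_\perp=\tau'_\perp+i\delta'(1+2A_y\vartheta^2)$. The explicit factors of $\sigma$ in Eq. (17) become $\sigma'$, and the potential gains the terms

$$8v^2\delta'(|A_y|^2+3m^2)\,\sigma'_\perp-2\,{\rm Re}\left[2i\delta'A_y\,w\,\partial_\perp{\cal F}\right]. \tag{25}$$

The minimum lies at $\sigma'_\perp=-\varrho\,\delta'$, and comparison with Eq. (6) gives

$$\varrho=\frac{|A_y|^2+3m^2}{m^2+|B|^2/4},\qquad \sigma_0=(1-\varrho)\,\delta',\qquad \ell=\frac{2A_y+\varrho B}{A}\,\delta' . \tag{26}$$

For real parameters, Eq. (8) then yields

$$b=\frac{\Omega\,\delta^2}{24},\qquad \Omega=(\varrho-1)\left[\varrho-1-\frac{2(2A_y+\varrho B)}{A}\right]. \tag{27}$$

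We need $\Omega>0$. For $\varrho>1$ this holds for all $A$ of one sign, and for sufficiently large $|A|$ of the other. If $A_y=B=0$, then $\Omega=4$ **for every value of $A/m$**. Running couplings and Planck-suppressed operators proportional to $|y|^2$ change $\Omega$, but not the form (7).

Combining Eqs. (9), (11), (20) and (27), we obtain on the axis

$$Y=\frac9{16}\sqrt\Omega\;\delta\,\frac{M^2}{v^2}\,{\cal N},\qquad {\cal P}_R^{1/2}=\frac{3^{11/4}}{16\pi}\sqrt{\frac{{\rm Re}(A\lambda)}{M}}\left(\frac{{\cal N}\sin Y}{Y}\right)^2 . \tag{28}$$

The amplitude thus determines $A\lambda$, and the tilt determines $y/v$.

To fix ${\cal N}$ we need a decay channel. As a simple example, couple the lightest right-handed neutrino to $\Phi_1$, with mass $M'=m_\phi/3$ and a Dirac Yukawa coupling of order $10^{-8}$. These couplings are too small to affect the potential. The phase $\theta_1$ contains $\phi/(2\sqrt2v)$, so

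$$\Gamma_\phi=\frac{M'^2m_\phi}{128\pi v^2}\left(1-\frac{4M'^2}{m_\phi^2}\right)^{1/2},\qquad \Gamma_\chi=\frac13\,\Gamma_\phi . \tag{29}$$

We use $\Gamma=10^{-4}m_\phi^3/v^2$ for both fields, and $\rho_R=3\Gamma^2M^2$ for the energy density at reheating. At $k=0.05\ {\rm Mpc}^{-1}$ the standard estimate [16] is

$${\cal N}\simeq61.6+\ln\frac{V_0^{1/4}}{M}+\frac1{12}\ln\frac{\rho_R}{g_*V_0}, \tag{30}$$

where $g_*$ counts the relativistic species. Table I gives two solutions of Eqs. (12), (28) and (30).

| | $m_\phi=10^4$ GeV | $m_\phi=10^6$ GeV |
|---|---|---|
| $v$ (GeV) | $1.5\times10^{14}$ | $1.7\times10^{15}$ |
| $H$ (GeV) | $0.24$ | $270$ |
| Reheat temperature (GeV) | $0.09$ | $5$ |
| ${\cal N}$ | $32$ | $36$ |
| $Y$ | $1.40$ | $1.38$ |
| ${\rm Re}(A\lambda)$ (GeV) | $1.2\times10^5$ | $7\times10^4$ |
| $y$ | $3.5\times10^{-5}$ | $4.2\times10^{-4}$ |
| $M_N$ (GeV) | $5\times10^9$ | $7\times10^{11}$ |
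| $\alpha_s$ | $-0.008$ | $-0.006$ |
| $\Delta\eta$ from Eq. (21) | $1\times10^{-5}$ | $1.5\times10^{-3}$ |

**TABLE I.** Parameters giving ${\cal P}_R^{1/2}=4.6\times10^{-5}$ and $n_s=0.97$ at leading order in slow roll, for $\Omega=4$. The last row assumes $m=10\,m_\phi$ and $c_K=1$.

The first column is realized with $\lambda\simeq1$ and $A\sim m\sim100$ TeV. In both columns the Planck-suppressed correction (21) is well below $\omega$.

For $A\sim m$, Eq. (22) gives $|\Delta\eta|\lesssim10^{-11}(v/M_h)^2$. Heavy fields can also produce a slope at first order in $\delta$. Its relative size is $m^2/(M_h^2\delta)\simeq3\times10^{-9}(v/M_h)^2$. Both effects are negligible for any perturbative $g_{B-L}\gtrsim10^{-3}$, including the unified value of the Standard Model couplings.

One adjustment remains. For ${\cal N}\simeq32$, the range $0.96<n_s<0.98$ corresponds to $1.33<Y<1.46$, so $y^2$ must lie in a window of about nine per cent. A window of this relative size is also present in the MSSM model. There it applies to $\beta$, whose square is the tiny mismatch between two unrelated soft parameters. Here it applies to a Yukawa coupling larger than that of the electron, and no cancellation is involved.

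Gravitational waves are negligible. The running is consistent with the Planck value $\alpha_s=-0.0045\pm0.0067$ [16]. It lies $2.3$ to $2.6$ standard deviations below the combined Planck, ACT and SPT value $0.0054\pm0.0050$ [17]. A negative running is common to models obeying Eq. (12), and faster reheating would reduce its magnitude.

## V. Conclusion

We have shown that a permutation R symmetry, together with holomorphy, makes the gradient and the Hessian of an $A$-term potential vanish at the same point. This holds for an arbitrary symmetric Kähler potential and for arbitrary soft parameters that stabilize the partners of the phases. Breaking the permutations in the Kähler potential produces a slope only at second order.

In the $B-L$ model this replaces the tuning of $A/m$ by a calculable effect of a neutrino coupling. The gauge group is that of Ref. [1], but the extra vacuum energy is unnecessary and $g_{B-L}$ can be of order one. Unlike Ref. [6], the model needs no waterfall and tolerates generic supergravity corrections. Unlike Ref. [7], it leaves no residual relation between $A$ and $m$.

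Some limitations should be kept in view. The inflaton carries $B-L$ charge but is a Standard Model singlet. The argument of Sec. II also applies to three families of squark or slepton flat directions, but these need an exit to the origin of field space, which we have not constructed. We have not explained the initial condition. The fields must start in a slow-roll region that is now two-dimensional, and our spectrum refers to $|I|\lesssim0.15$. Baryogenesis and dark matter at the low reheat temperatures of Table I are left for future work.
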